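\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{slashed}

\begin{document}

\title{Backreacted Pomeranchuk Instability in a Holographic non-Fermi Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holographic model of the Pomeranchuk effect due to Edalati, Lo and Phillips has no phase transition, no backreaction and no zero-temperature limit. We give a ghost-free and causal model that has all three, and we establish its properties without numerics. Under an explicit inequality on the couplings, the isotropic metal is unstable in the $l=2$ channel. We prove that there is a single critical temperature $T_c$, and that a fully backreacted nematic black brane of lower free energy exists for every $0\le T<T_c$. The ground-state horizon and the residual resistivity anisotropy are found in closed form, and the anisotropy can be arbitrarily large. Minimally coupled fermions acquire a distorted Fermi surface. At weak fermion charge we determine this surface in every direction. It is either a closed curve, approximately an ellipse, or a pair of arcs. Its non-Fermi liquid exponent depends on angle, and the weight of its pole vanishes at the ends of the arcs.
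\end{abstract}

\maketitle

\section{Introduction}

Interactions alone can deprive a metal of its rotational symmetry. In a Fermi liquid this happens through the Pomeranchuk instability \cite{Pom}. In the $l=2$ channel, a circular Fermi surface becomes elongated and the resistivities along the two axes separate. Many materials with such nematic order are not Fermi liquids \cite{Fradkin}, so one would like a controlled example of the whole phenomenon in a metal without quasi-particles.

Edalati, Lo and Phillips \cite{ELP} took the first step using holography. They placed a massive spin-two field on the Schwarzschild AdS$_4$ black hole, coupled it directly to a probe spinor, and found a distorted Fermi surface numerically. They also pointed out the limits of the construction. Their spin-two Lagrangian requires an Einstein background, so nothing may backreact and $T=0$ is out of reach. Their condensate grows with temperature, so there is no instability in the usual sense. Their resistivity is isotropic.

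Later work has supplied parts of what is missing. Giordano, Grandi and Lugo \cite{GGL} applied Pomeranchuk's criterion to interacting bulk fermions and found instabilities in the $l=0,1$ harmonics, without constructing the ordered state. Backreacted anisotropic geometries are known for $p$-wave superfluids \cite{Ammon} and for renormalization group flows \cite{CDRS,Hoyos}. Closest to our background is the flat-band model of Grandi, Juri\v{c}i\'c, Salazar Landea and Soto-Garrido \cite{Grandi}, whose numerically constructed nematic phase is present at zero density and is removed by a large chemical potential. Anisotropic Fermi surfaces and arc-like spectra have been found when the anisotropy is imposed by a source \cite{Fang,Lattice,Rodgers} or accompanies a superconducting condensate \cite{Arcs}. To our knowledge, a neutral quadrupolar instability of a holographic metal has not been followed to its backreacted ground state and to the Fermi surface of that state.

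We do so here. The order parameter is a symmetric traceless matrix of scalars whose indices are locked to the spatial directions by linear axions \cite{AW}. It carries angular momentum two, yet it propagates consistently on any background. A similar locking, through a non-Abelian gauge field, is used in \cite{Grandi}. Condensation is driven by the charge density, through the coupling to $F^2$ known from \cite{Gubser,Cadoni}. We construct the ordered phase as a minimum of the free energy, with no expansion in the condensate. That static black holes extremize the mass is a classical fact \cite{SW}, and mass minimization for hairy AdS black holes has recently been studied in \cite{Recent}. Our task is to show that in this model the minimum is attained, is regular and is nematic, down to $T=0$.

Three qualifications apply. We avoid the Fierz-Pauli problem on non-Einstein backgrounds and do not solve it; the price is that momentum relaxes, although as weakly as one likes. The free energy is minimized within a homogeneous ansatz. The fermions are probes, as they are in \cite{ELP}.

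Section II presents the model, its phase diagram and its resistivity. Section III treats the fermions. The existence proof and the proof that the transition can be continuous are in the Appendix.

\section{Background}

\subsection{Lagrangian}

Let $\Phi_{IJ}$ be a real symmetric traceless $2\times2$ matrix of scalars, with $\phi^2=\frac12{\rm tr}\,\Phi^2$, and let $\chi^I$ be two axions. With $16\pi G$ and the AdS radius set to one, we take
\begin{align}\label{L}
\frac{\cal L}{\sqrt{-g}}={}&R+6-\frac14{\rm tr}(\partial\Phi)^2-\frac{F^2}{4h(\phi)}\nonumber\\
&-\frac12\big(e^{\gamma\Phi}\big)_{IJ}\,\partial\chi^I\!\cdot\partial\chi^J,\\
h(\phi)={}&1-\frac a2\phi^2+\frac{a}{4\phi_*^2}\phi^4 .
\end{align}
The constants $a,\gamma,\phi_*$ are positive, with $a\phi_*^2<4$. The minimum of $h$ is then $h_*=h(\phi_*)=1-a\phi_*^2/4>0$.

This is Einstein gravity coupled to a sigma model with a positive target metric and to a gauge field with a positive kinetic term. It has no ghosts. In harmonic and Lorenz gauge the principal part of every field equation is the wave operator, so propagation is causal on every background.

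An internal O(2) acts on $I,J$. We set $\chi^I=b\,x^I$ with $b>0$, which preserves the combination of a spatial and an internal rotation. This is the rotational symmetry of the metal. Under it, $\Phi$ and its dual operator ${\cal O}_{ij}$ carry angular momentum two.

At charge density $\rho>0$ we use the ansatz $\Phi={\rm diag}(\phi,-\phi)$, $A=A_tdt$ and
\begin{align}\label{metric}
ds^2=-\frac{E^2n}{r}dt^2+\frac{r}{n}dr^2+r^2\big(e^{s}dx^2+e^{-s}dy^2\big),
\end{align}
with all functions depending on $r$ only. Reflection symmetry makes it consistent to omit the off-diagonal components. The axion equations hold identically, and Maxwell's equation gives $A_t'=\rho Eh/r^2$, with $A_t=0$ at the horizon $r=r_h$. Define
\begin{align}
u&=(\phi,s),\qquad \xi=\gamma\phi-s,\qquad \kappa=\tfrac14 r|u'|^2,\nonumber\\
W(r,u)&=3r^2-\frac{\rho^2h(\phi)}{4r^2}-\frac{b^2}{2}\cosh\xi .
\end{align}
The remaining equations are
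\begin{align}
n'+\kappa n&=W,\qquad E'=\kappa E,\label{constraint}\\
(rEn\,u')'&=-2E\,\partial_uW. \label{EL}
\end{align}
The trace of Einstein's equation along $x,y$ follows from these by the Bianchi identity. We require $E\to1$ and $u\to0$ as $r\to\infty$. The boundary metric is then isotropic and ${\cal O}_{ij}$ has no source, so any anisotropy is spontaneous.

The energy density is $2M$, where $M=\lim_{r\to\infty}(r^3-b^2r/2-n)$, and the entropy density is $4\pi r_h^2$. At fixed $\rho$ and $b$, the free energy density and the Hawking temperature are given by
\begin{align}\label{F}
{\cal F}=2M-4\pi Tr_h^2,\qquad 4\pi Tr_h=EW\big|_{r_h}.
\end{align}

\subsection{Instability of the Isotropic Phase}

For $u=0$ we have the solution of \cite{AW}, with $E=1$ and $n=n_0\equiv\int_{r_h}^rW(t,0)\,dt$. Call its mass $M_0(r_h)$. Its temperature increases with $r_h$ and vanishes at $r_e^2=(b^2+\sqrt{b^4+12\rho^2})/12$.

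For any profile $u$, equations \eqref{constraint} give $[E(n_0-n)]'=E[\kappa n_0+W(r,0)-W(r,u)]$. Integrating,
\begin{align}\label{dM}
M-M_0=\int_{r_h}^\infty\! E\Big[&\kappa n_0+\frac{b^2}{2}(\cosh\xi-1)\nonumber\\
&-\frac{\rho^2(1-h)}{4r^2}\Big]dr .
\end{align}
To second order in $u$ this equals $Q/4$, where
\begin{align}\label{Q}
Q=\int_{r_h}^\infty\Big[rn_0|u'|^2+b^2\xi^2-\frac{a\rho^2}{2r^2}\phi^2\Big]dr .
\end{align}
By rotational symmetry, homogeneous $l=2$ perturbations decouple from all others. A mode $u(r)e^{\Gamma t}$ solves the Sturm-Liouville problem with quadratic form $Q$, weight $r^3/n_0$ and eigenvalue $-\Gamma^2$. A profile with $Q<0$ therefore implies a growing mode, and it also lowers ${\cal F}$.

At $T=0$ and small $z=r-r_e$, the integrand of \eqref{Q} is proportional to $z^2|u'|^2+u\cdot{\cal M}u$, with
\begin{align}
{\cal M}&=\begin{pmatrix}\gamma^2\beta-a(1-\beta/2)&-\gamma\beta\\-\gamma\beta&\beta\end{pmatrix},\nonumber\\
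\beta&=\frac{2b^2}{\sqrt{b^4+12\rho^2}} .
\end{align}
The infimum of $\int z^2f'^2/\int f^2$ is $1/4$, even among functions supported arbitrarily close to $z=0$. So $Q$ takes negative values if $\det({\cal M}+\frac14)<0$. This is the familiar violation of the AdS$_2$ Breitenlohner-Freedman bound \cite{ILMS}, and here it reads
\begin{align}\label{criterion}
a\Big(1-\frac\beta2\Big)>\frac14+\frac{\gamma^2\beta}{1+4\beta}.
\end{align}
The trial profile can be chosen with compact support in $z>0$, so $Q$ remains negative at small $T>0$.

We assume \eqref{criterion} from now on. It holds, for example, for $a=\gamma=\phi_*=1$ and $\rho^2=2b^4$, where $\beta=2/5$. For $a>1/4$ it holds at all sufficiently large $\rho/b^2$, whatever the values of $\gamma$ and $\phi_*$.

\subsection{Nematic Solution}

By a \emph{configuration} we mean a radius $r_h$ and a bounded profile $u$ on $(r_h,\infty)$ such that $u(\infty)=0$, $\kappa$ is integrable away from $r_h$, and the solution
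\begin{align}\label{nE}
E=e^{-\int_r^\infty\kappa},\qquad n=\frac1E\int_{r_h}^rEW
\end{align}
of \eqref{constraint} has $n>0$. Equation \eqref{EL} is not imposed. Every black brane of the form \eqref{metric} is a configuration. We minimize ${\cal F}$ over configurations, treating $T$ as a parameter, and write $s_*=\gamma\phi_*$.

Our main result on the background is the following. \emph{There is a temperature $0<T_c<\infty$ with these properties.}

(i) \emph{At every $T\ge0$ the minimum of ${\cal F}$ is attained by a solution of the full field equations with Hawking temperature $T$. For $T>0$ its horizon is smooth.}

(ii) \emph{For $T>T_c$ the only minimizer is the isotropic brane. For $0\le T<T_c$ the minimizer is nematic and has strictly lower free energy than the isotropic brane. It can be chosen so that}
\begin{align}\label{shape}
0<s<\gamma\phi\le s_*,\qquad s'<0
\end{align}
\emph{for $r>r_h$, and $r^3u\to(\phi_3,s_3)$ with $\phi_3,s_3>0$.}

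(iii) \emph{If $\phi_*$ is small enough at fixed $a,\gamma,b,\rho$, the transition is continuous and occurs at the onset of the linear instability.}

The coefficients $\phi_3$ and $s_3$ are proportional to $\langle{\cal O}_{xx}\rangle$ and $\langle T_{xx}-T_{yy}\rangle$, so both are nonzero below $T_c$.

Statements (i) and (iii) are proved in the Appendix. There we show that any minimizer can be folded into the box
\begin{align}\label{box}
0\le\phi\le\phi_*,\qquad 0\le s\le s_*,
\end{align}
and that a nonzero minimizer stays nonzero. We therefore consider only minimizers in the box. We also show there that $u=O(r^{-3/2})$ and that the flux $rEn\,u'$ vanishes at the horizon, so that
\begin{align}\label{uprime}
u'(r)=-\frac2r\,\frac{\int_{r_h}^rE\,\partial_uW}{\int_{r_h}^rEW}.
\end{align}
Given these facts, we prove (ii) in three steps.

First we determine the shape of a nonzero minimizer. With $\eta=\phi+\gamma s$ and $h_\phi=dh/d\phi$, equation \eqref{EL} gives
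\begin{align}
(rEn\,s')'&=-b^2E\sinh\xi,\label{seq}\\
(rEn\,\eta')'&=\frac{\rho^2}{2r^2}E\,h_\phi,\label{etaeq}\\
(rEn\,\xi')'&=E\Big[\frac{\gamma\rho^2}{2r^2}h_\phi+(1+\gamma^2)b^2\sinh\xi\Big].\label{xieq}
\end{align}
In the box $h_\phi\le0$. Suppose that $\xi<0$ on some maximal interval. The flux of $\xi$ is non-positive at the left end, and by \eqref{xieq} it decreases. Then $\xi$ can never return to zero, which contradicts $\xi(\infty)=0$. Hence $\xi\ge0$.

At an interior zero of $\xi$ we would have $\xi'=0$ and $\xi''\ge0$, which forces $h_\phi=0$. There $\phi$ equals $0$ or $\phi_*$, so $\phi'=0$ as well. Then $u'=\partial_uW=0$, and uniqueness for \eqref{EL} makes $u$ constant, hence zero. So $\xi>0$. Equations \eqref{seq} and \eqref{etaeq} now give $s'<0$ and $\eta'\le0$, and \eqref{shape} follows. Their right-hand sides are integrable, so $r^3u$ has a limit, with
\begin{align}
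\gamma\phi_3\ge s_3=\frac{b^2}{3}\int_{r_h}^\infty E\sinh\xi\,dr>0 .
\end{align}

Second, there is no condensate at high temperature. Suppose that $r_h$ exceeds
\begin{align}\label{rmax}
r_{\max}=\max\Big\{\Big(\frac{a\rho^2}{8}\Big)^{1/4},\Big(\frac{\rho+b^2\cosh s_*}{2}\Big)^{1/2}\Big\}.
\end{align}
Then $W\ge2r^2$, and $|h_\phi|\le a\phi\le a\eta(r_h)$. Since $E$ is nondecreasing, Chebyshev's integral inequality on $[r_h,r]$ gives
\begin{align}
\frac{\int E\,t^{-2}dt}{\int E\,t^2dt}\le\frac{\int t^{-2}dt}{\int t^2dt}\le\frac1{r^2r_h^2}.
\end{align}
Equation \eqref{uprime} yields $|\eta'|\le a\rho^2\eta(r_h)/(4r_h^2r^3)$. Integrating, $\eta(r_h)\le a\rho^2\eta(r_h)/(8r_h^4)$, so $u=0$. By \eqref{F}, $4\pi T\le3r_h$. The minimizer is therefore isotropic for $T>3r_{\max}/4\pi$.

Finally, there is only one transition. Hold $u$ fixed as a function of $w=r/r_h$, which also fixes $E(w)$. We have
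\begin{align}\label{scaled}
\frac{n_0}{r_h}=r_h^2(w^3-1)-\frac{b^2}{2}(w-1)-\frac{\rho^2}{4r_h^2}\Big(1-\frac1w\Big),
\end{align}
and $h\le1$ in the box. By \eqref{dM}, $(M-M_0)/r_h$ is then strictly increasing in $r_h$ if $u\neq0$.

Let the isotropic brane of radius $r_1$ be a minimizer at $T_1$, and let $(r_2,u)$ be a minimizer at $T_2>T_1$. Adding the two minimality inequalities gives $r_2\ge r_1$. Equality would make $(r_2,u)$ a minimizer at both temperatures, which (i) forbids. If $u\ne0$, then $M\le M_0(r_2)$, and rescaling the profile to radius $r_1$ gives $M<M_0(r_1)$. Should the rescaled $n$ fail to be positive, we move the horizon to its last zero, which keeps $M$ and raises the entropy. Either way we contradict minimality at $T_1$. So $u=0$.

Statement (ii) follows with $T_c$ defined as the infimum of the temperatures at which the isotropic brane is a minimizer. The instability gives $T_c>0$, and $T_c\le3r_{\max}/4\pi$.

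\subsection{Zero-Temperature Solution}

We next show that \emph{the ground state has an AdS$_2\times\mathbb R^2$ horizon with $u=u_*\equiv(\phi_*,s_*)$. Its radius $r_*$ and AdS$_2$ length $L$ are}
\begin{align}\label{IR}
r_*^2=\frac{b^2+\sqrt{b^4+12h_*\rho^2}}{12},\qquad \frac1{L^2}=6-\frac{b^2}{2r_*^2},
\end{align}
\emph{and it is approached exponentially in proper distance.} These are the values suggested by the attractor mechanism \cite{Attractor}. What needs proof is that the minimizer reaches them.

Since $s$ and $\eta$ are monotonic and bounded, $u$ has a limit at the horizon. The Appendix shows that $W\to0$ there. If $\partial_uW$ had a nonzero limit, \eqref{uprime} would give $dW/dr=\partial_rW+u'\cdot\partial_uW\to-\infty$. Then $W<0$ just outside the horizon, contradicting $n>0$. Thus $\xi=h_\phi=0$ at the horizon. Because $s>0$ there, $u=u_*$, and $W=0$ gives $r_h=r_*$.

Let $\ell$ be the proper radial distance, with $re^{-\ell}\to1$ at the boundary, and let a dot denote $d/d\ell$. Put $X=\sqrt{-g_{tt}}$, $H=\dot X/X$ and $p=\dot r/r$. The field equations imply the autonomous system
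\begin{align}\label{auto}
\dot p+(H+2p)p&=W/r^2,\nonumber\\
\dot H+(H+2p)H&=3+\rho^2h/(4r^4),\\
\ddot u+(H+2p)\dot u&=-2\,\partial_uW/r^2.\nonumber
\end{align}
From $n'\le W(r,u_*)$ we get $n=O((r-r_*)^2)$. The horizon is therefore at $\ell=-\infty$, and $p\to0$ there.

The second equation is a Riccati equation whose coefficients tend to those of $\dot H=L^{-2}-H^2$. A solution that exists for all $\ell\to-\infty$ must tend to $\pm1/L$, and $X\to0$ selects the plus sign. Then $Xr^2\dot u=-2\int_{-\infty}^\ell X\,\partial_uW=o(X)$, so $\dot u\to0$. The solution thus converges to a fixed point of \eqref{auto}.

The eigenvalues at this point are $1/L$, $-2/L$ (twice), and the roots $\omega$ of $\omega^2+\omega/L=m_i^2$. Here $m_1^2,m_2^2$ are the eigenvalues of the positive matrix $-2\partial_u^2W/r_*^2$. All are real and nonzero, so the convergence is exponential by the stable manifold theorem.

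\subsection{Resistivity}

The field $\Phi_{12}$ is odd under both reflections, so it does not mix with a current along either axis. Without it, \eqref{L} belongs to the class of Donos and Gauntlett. For gauge coupling $Z$ and axion kinetic function $Y_1$, their equation (3.7) in \cite{DG} gives the DC conductivity
\begin{align}
\sigma_{xx}=\Big[Z\sqrt{\frac{g_{yy}}{g_{xx}}}+\frac{\rho^2}{b^2Y_1\sqrt{g_{xx}g_{yy}}}\Big]_{r_h}.
\end{align}
In our case
\begin{align}
\sigma_{xx,\,yy}=\Big[\frac{e^{\mp s}}{h}+\frac{\rho^2e^{\mp\gamma\phi}}{b^2r^2}\Big]_{r_h}.
\end{align}
By \eqref{shape}, the resistivity is larger along $x$ than along $y$ for all $0<T<T_c$.

As $T\to0$, the minimizers form a minimizing sequence for the $T=0$ problem. By the Appendix, a subsequence converges locally uniformly on $(r_*,\infty)$ to a ground state, and $r_h\to r_*$. Since $s$ and $\eta$ are nonincreasing and bounded by their values at $u_*$, the horizon values converge to $u_*$. Hence
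\begin{align}\label{ratio}
\lim_{T\to0}\frac{\sigma_{yy}}{\sigma_{xx}}=e^{2\gamma\phi_*}.
\end{align}
This ratio does not depend on $\rho$ or $b$. By the remark below \eqref{criterion}, it can be made as large as one wishes.

\section{Fermions}

We now place a spinor of charge $q>0$ and mass $|m|<\frac12$ in the ground state. The dual operator has dimension $\frac32+m$. Because the metric responds to the condensate, the direct coupling to the order parameter used in \cite{ELP} is not needed.

\subsection{Dirac Equation}

The equation of motion is $(\slashed D-m)\psi=0$. Take $\Gamma^{\underline r}={\rm diag}(1,-1)$, and let each remaining $\Gamma^{\underline a}$ have the boundary Dirac matrix $\gamma^{\underline a}$ in both off-diagonal blocks. At zero frequency we write $\psi=(Xr^2)^{-1/2}e^{i\vec k\cdot\vec x}(\psi_+,-i\gamma^{\underline t}\psi_-)$ and obtain
\begin{align}\label{Dirac}
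\dot\psi_+&=m\psi_+-(q\mu+\vec\tau\cdot\vec K)\psi_-,\nonumber\\
\dot\psi_-&=-m\psi_-+(q\mu-\vec\tau\cdot\vec K)\psi_+.
\end{align}
Here $\tau_i=\gamma^{\underline i}\gamma^{\underline t}$ are two Pauli matrices, and
\begin{align}
\mu=\frac{A_t}{X},\qquad \vec K=\frac1r\big(k_xe^{-s/2},\,k_ye^{s/2}\big).
\end{align}
The direction of $\vec K$ changes with $\ell$, so \eqref{Dirac} splits into two-component systems only on the axes.

At the horizon, $\mu\to\mu_*=\rho h_*L/r_*^2$ and $\vec K\to\vec K_*$ exponentially. Solutions behave there as $e^{\pm\nu\ell/L}$, with
\begin{align}\label{nu}
\frac{\nu^2}{L^2}=m^2+\frac{k_x^2e^{-s_*}+k_y^2e^{s_*}}{r_*^2}-q^2\mu_*^2 .
\end{align}
The oscillatory region $\nu^2<0$ of \cite{NFL,FLMV} is therefore exactly an ellipse, with axis ratio $e^{s_*}$.

Outside the ellipse we keep the two solutions that decay at the horizon. The limits of $r^{-m}\psi_+$ and $r^m\psi_-$ at the boundary form $2\times2$ source and response matrices ${\cal S}$ and ${\cal R}$. The Green function is $G_R(0,\vec k)={\cal R}{\cal S}^{-1}$ \cite{IL}, and the Fermi momenta are the zeros of $\det{\cal S}$.

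For small nonzero frequency we quote the AdS$_2$ matching result of \cite{FLMV}. At a Fermi momentum the self-energy scales as $\omega^{2\nu}$. If $\nu<\frac12$ there are no quasi-particles, and the dispersion is $\omega\propto k_\perp^z$ with $z=1/(2\nu)$.

We need one more property of the background. Put $P=r\mu$, $P_*=r_*\mu_*$ and $\Delta=s_*-s$. By \eqref{shape}, $\Delta$ is positive and increasing. We claim that
\begin{align}\label{Xi}
\Xi\equiv\frac{P}{P_*}\,e^{\Delta/2}>1\quad\text{for all }\ell .
\end{align}
Subtracting the first two equations of \eqref{auto} and integrating gives
\begin{align}
2Xr^2(H-p)=\rho A_t+b^2\!\int_{-\infty}^\ell X\cosh\xi\,d\ell' .
\end{align}
Since $0<\xi\le\Delta$, the factor $\cosh\xi$ in the integral is at most $e^{\Delta(\ell)}$. Since $\dot A_t=\rho hX/r^2$, we also have $\int X\le r^2A_t/(\rho h_*)$. Thus
\begin{align}
H-p\le\mu e^\Delta\Big(\frac{\rho}{2r_*^2}+\frac{b^2}{2\rho h_*}\Big)=\mu e^\Delta\,\frac{\rho h_*}{P_*^2},
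\end{align}
where the equality uses \eqref{IR}. From $\dot P=\rho h/r-(H-p)P$ we get $r\dot P\ge\rho h_*(1-\Xi^2)$. So $\dot\Xi>0$ wherever $\Xi\le1$. If $\Xi\le1$ at some point, it would have a limit below one as $\ell\to-\infty$. The limit is one, which proves \eqref{Xi}.

\subsection{Fermi Surfaces and Scaling Exponents}

Consider first a massless fermion of arbitrary charge. \emph{For every $q>0$ there is a Fermi momentum on the $k_y$ axis. Either there is none on the $k_x$ axis, or the outermost Fermi momenta on the two axes and their exponents obey}
\begin{align}\label{axes}
1<\frac{k_{\rm F}^x}{k_{\rm F}^y}<e^{\gamma\phi_*},\qquad \nu_x<\nu_y .
\end{align}
In either case the Fermi surface is anisotropic.

On an axis, let $K=|\vec K|$ and restrict \eqref{Dirac} to the eigenspace $\vec\tau\cdot\vec K=-K$. The Pr\"ufer angle, defined by $\tan\theta=\psi_-/\psi_+$, satisfies
\begin{align}\label{Prufer}
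\dot\theta=q\mu+K\cos2\theta .
\end{align}
The decaying solution starts at $\theta_0\in(\frac\pi4,\frac\pi2)$, where $\cos2\theta_0=-q\mu_*/K_*$. The other eigenspace is obtained by $\theta\to\theta+\frac\pi2$. The Fermi momenta are therefore the solutions of $\theta(\infty)\in\frac\pi2\mathbb Z$.

At $\theta=\frac\pi4$ and $\theta=\frac{3\pi}4$ we have $\dot\theta>0$. So $\theta>\frac\pi4$ always, and a solution $\theta_1$ with $\theta_1(\infty)=\frac\pi2$ has $\cos2\theta_1<0$ throughout. Let it belong to the profile $K_1$, and let $\theta_2$ belong to another profile $K_2$. The difference $d=\theta_1-\theta_2$ obeys
\begin{align}
\dot d+\Big[2K_2\sin(\theta_1+\theta_2)\frac{\sin d}{d}\Big]d=(K_1-K_2)\cos2\theta_1 .
\end{align}
The bracket has a positive limit at the horizon and is integrable at the boundary, and $d$ is bounded. Integrating from the horizon, we find that if $K_2-K_1$ has a fixed sign, then $\frac\pi2-\theta_2(\infty)$ has the same sign. In particular, $\theta(\infty)=\frac\pi2$ has at most one solution on each half-axis, and it is the outermost Fermi momentum.

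For large $k$ we have $\theta(\infty)\le\frac{3\pi}8$, because $P$ is bounded and hence $\dot\theta<0$ at $\theta=\frac{3\pi}8$. By continuity, $\theta(\infty)=\frac\pi2$ is solvable on any axis that carries a Fermi momentum.

Now let $k_0$ be the tip of the ellipse on the $k_y$ axis. For $k>k_0$ on this axis, \eqref{Xi} gives $q\mu/K=\Xi k_0/k>-\cos2\theta_0$. Thus $\dot\theta>0$ whenever $\theta\le\theta_0$, and so $\theta\ge\theta_0$ everywhere. It follows that
\begin{align}
\theta(\infty)\ge\theta_0+\int_0^\infty(q\mu-K)\,d\ell .
\end{align}
As $k\downarrow k_0$, the right-hand side tends to $\frac\pi2+\int_0^\infty K(\Xi-1)\,d\ell>\frac\pi2$. Hence $k_{\rm F}^y$ exists.

Suppose that $k_{\rm F}^x$ exists too. The two profiles $k_{\rm F}^xe^{-s/2}/r$ and $k_{\rm F}^ye^{s/2}/r$ both give $\theta(\infty)=\frac\pi2$, so they must cross. Therefore $k_{\rm F}^x/k_{\rm F}^y=e^{s}$ at some finite $\ell$. Together with \eqref{nu}, this is \eqref{axes}.

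\subsection{Weak-Charge Analysis of Spectral Function}

For small $q$ we can find the entire Fermi surface. The background is kept exact, so its anisotropy need not be small. Label directions by the angle $\vartheta$ of $\vec K_*$, that is, $\tan\vartheta=e^{s_*}k_y/k_x$. Define two numbers that depend only on the ground state,
\begin{align}\label{mxy}
m_{x,y}=2\mu_*\int_{-\infty}^\infty\big(P-P_*e^{\pm\Delta/2}\big)\frac{d\ell}{r}.
\end{align}
The integrals converge exponentially. We have $m_x<m_y$ because $\Delta>0$, and $m_y>0$ by \eqref{Xi}.

\emph{Let $m=\hat mq^2$ with $\hat m$ fixed. For sufficiently small $q$ there is a smooth function}
\begin{align}\label{nuF}
\nu_{\rm F}(\vartheta)=q^2L\big(m_x\cos^2\vartheta+m_y\sin^2\vartheta-\hat m\big)+O(q^3)
\end{align}
\emph{with the following properties. A ray with $\nu_{\rm F}>0$ carries exactly one Fermi momentum, located at $\nu=\nu_{\rm F}$. The other rays carry none. Near the Fermi momentum,}
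\begin{align}\label{Z}
{\rm tr}\,G_R(0,\vec k)\simeq\frac{\cal Z}{k-k_{\rm F}},\quad
{\cal Z}=\frac{2k_{\rm F}\,\nu_{\rm F}(\vartheta)}{q\mu_*L}\big[1+O(q)\big].
\end{align}

We first exclude large momenta. With $\hat k=\vec k/k$, equations \eqref{Dirac} give
\begin{align}
\frac{d}{d\ell}{\rm Re}\big(\psi_+^\dagger\,\vec\tau\!\cdot\!\hat k\,\psi_-\big)\le\big(q\mu-\hat k\cdot\vec K\big)\big(|\psi_+|^2+|\psi_-|^2\big).
\end{align}
For a decaying solution with no source, the bilinear vanishes at both ends. Since $\hat k\cdot\vec K\ge ke^{-s_*/2}/r$, every Fermi momentum satisfies $k\le qe^{s_*/2}\sup P$. So $K_*=|\vec K_*|$ and $\lambda\equiv\nu/L$ are $O(q)$.

Let $e_\pm$ be unit eigenvectors of $\vec\tau\cdot\vec K_*$ with eigenvalues $\pm K_*$. Near the horizon, the two decaying solutions $(\psi_+,\psi_-)$ are asymptotic to
\begin{align}
&e^{\lambda\ell}(\epsilon_+e_-,\;e_-),\qquad e^{\lambda\ell}(e_+,\;-\epsilon_-e_+),\nonumber\\
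&\epsilon_\pm=\frac{\lambda\pm m}{q\mu_*+K_*}=O(1).
\end{align}
For $\ell<0$ the coefficient matrix of \eqref{Dirac} is a constant of size $O(q)$ plus a term $O(qe^{c\ell})$, where $c>0$ is independent of $q$. For $\ell>0$ it is the mass term plus $O(qe^{-\ell})$. The Volterra series on the two half-lines therefore converge uniformly for small $q$.

In the basis $(e_-,e_+)$, their zeroth term gives ${\cal S}={\rm diag}(\epsilon_+,1)+O(q)$. A zero of $\det{\cal S}$ requires $\epsilon_+=O(q)$, that is, $\lambda=\hat\lambda q^2$ with $\hat\lambda$ bounded. Then $K_*=q\mu_*+O(q^3)$, and the series are analytic in $q$, $\hat\lambda$ and $\vartheta$, including at $\hat\lambda\le0$.

The component of $\vec K$ along $\vec K_*$ is $K_*f$, where
\begin{align}
f=\frac{r_*}{r}\big(e^{\Delta/2}\cos^2\vartheta+e^{-\Delta/2}\sin^2\vartheta\big).
\end{align}
One iteration of the first equation in \eqref{Dirac} gives
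\begin{align}
{\cal S}_{11}=\epsilon_+-q\int_{-\infty}^\infty(\mu-\mu_*f)\,d\ell+O(q^2).
\end{align}
The off-diagonal entries are $O(q)$, and ${\cal S}_{22}=1+O(q)$. Hence
\begin{align}\label{det}
\frac{2\mu_*}{q}\det{\cal S}=\hat\lambda+\hat m-m_x\cos^2\vartheta-m_y\sin^2\vartheta+O(q).
\end{align}
By the implicit function theorem there is a unique root $\hat\lambda(\vartheta)$. It describes a decaying solution exactly when it is positive, which proves \eqref{nuF}.

Next, ${\cal R}={\rm diag}(1,0)+O(q)$, so ${\rm tr}\,G_R=[1+O(q)]/\det{\cal S}$. Along a ray, \eqref{nu} gives $d\lambda/dk=K_*^2/(\lambda k)$. Inserting this in \eqref{det} proves \eqref{Z}.

Three consequences follow. First, for $\hat m<m_x$ the Fermi surface is closed. Up to relative corrections $O(q^2)$ it is the ellipse $K_*=q\mu_*$. Comparing with \eqref{ratio},
\begin{align}
\Big(\frac{k_{\rm F}^x}{k_{\rm F}^y}\Big)^2=\lim_{T\to0}\frac{\sigma_{yy}}{\sigma_{xx}}+O(q^2).
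\end{align}

Second, $\nu_{\rm F}<\frac12$ everywhere, so the whole surface is non-Fermi liquid-like. Its exponent has a $\cos2\vartheta$ modulation of amplitude
\begin{align}
2q^2L\mu_*P_*\int_{-\infty}^\infty\sinh\frac\Delta2\;\frac{d\ell}{r}+O(q^3),
\end{align}
which is nonzero in every nematic ground state of the model.

Third, the window $m_x<\hat m<m_y$ is never empty, and it always contains positive masses. In it the Fermi surface consists of two arcs centered on the $k_y$ axis. They end on the oscillatory ellipse at
\begin{align}
\tan^2\vartheta=\frac{\hat m-m_x}{m_y-\hat m}+O(q).
\end{align}
By \eqref{Z}, the weight of the pole vanishes linearly at the end points. Over a finite range of directions around the $k_x$ axis there is no pole, and only the incoherent weight inside the ellipse remains.

\section{Discussion}

The Lagrangian \eqref{L} realizes a quadrupolar Pomeranchuk instability of a non-Fermi liquid as a true phase transition, with full backreaction down to $T=0$. It also answers, within this model, two questions raised in \cite{ELP}. The resistivity is anisotropic at leading order throughout the ordered phase, with the exact limit \eqref{ratio}. An angle-dependent spectral weight needs no special fermion coupling: at weak charge it occurs in every nematic ground state, because the anisotropy grows monotonically toward the horizon.

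Several questions remain. We have not examined competition with spatially modulated phases, the order of the transition at large $\phi_*$, or the Fermi surface away from the axes at large $q$. The ground state also shares the usual features of AdS$_2$ horizons. It has finite entropy, and the non-integer powers with which it is approached can produce singular tidal forces \cite{HKS}. At finite $N$, the fermions in the oscillatory region are expected to backreact at very low energies \cite{Star}. It would be interesting to know whether the arcs survive in the resulting anisotropic electron star.

\section*{Appendix}

Here we prove statements (i) and (iii) of Section II.

\emph{Existence of a minimizer.} Let $G(r)=r^3-b^2r/2+\rho^2h_*/(4r)$. Then $G'=W(r,u_*)\ge W(r,u)$ for all $u$, and $G'$ is increasing with its only zero at $r_*$. For any configuration,
\begin{align}\label{mono}
(G-n)'=(G'-W)+\kappa n\ge0 .
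\end{align}
So $G-n$ increases from $G(r_h)$ to $M$. Positivity of $n$ requires $r_h\ge r_*$. Moreover ${\cal F}\ge2G(r_h)-4\pi Tr_h^2$, so $r_h$, $M$ and $\int\kappa n$ are bounded along a minimizing sequence. At large $r$ we then have $n\ge r^3/2$, and the Cauchy-Schwarz inequality gives $|u|\le Cr^{-3/2}$ uniformly.

We use the following comparison twice. Suppose that a positive function $\tilde n$ of locally bounded variation vanishes at $r_h$ and obeys $d\tilde n\le(W-\kappa\tilde n)\,dr$. Then $d(E\tilde n)\le EW\,dr$, so the function $n$ of \eqref{nE} satisfies $n\ge\tilde n$. Thus $(r_h,u)$ is a configuration with mass at most $\lim(G-\tilde n)$.

Fold $u$ into the box \eqref{box} by $\phi\to\min(|\phi|,\phi_*)$ and $s\to\min(|s|,s_*)$. This increases none of $h$, $|\xi|$ and $\kappa$. By the comparison, it does not increase $M$. So we may take a minimizing sequence $(r_j,u_j)$ in the box, with $r_j\to\bar r$.

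Extend $n_j$ by zero to $[r_*,r_j]$. The functions $G-n_j$ are nondecreasing and uniformly bounded, so by Helly's theorem a subsequence of $n_j$ converges pointwise to some $\tilde n\ge0$. By \eqref{mono},
\begin{align}\label{up}
n_j(r)\le n_j(t)+G(r)-G(t)\qquad(r>t),
\end{align}
and the same holds for $\tilde n$. The set of points where the right limit of $\tilde n$ vanishes is therefore closed. It is bounded and contains $\bar r$. Let $r_h\ge\bar r$ be its largest element.

On compact subsets of $(r_h,\infty)$, the $n_j$ are bounded away from zero for large $j$. Otherwise $n_j(t_j)\to0$ along a subsequence with $t_j\to t>r_h$, and \eqref{up} would give $\tilde n(t^+)=0$. Hence $u_j'$ is locally bounded in $L^2$. Along a subsequence, $u_j\to u$ locally uniformly and $\sqrt{n_j}\,u_j'\to\sqrt{\tilde n}\,u'$ weakly in $L^2_{\rm loc}$.

Lower semicontinuity of the norm now gives $d\tilde n\le(W-\kappa\tilde n)\,dr$. By the comparison, $(r_h,u)$ is a configuration with $M\le\liminf M_j$. Since $r_h\ge\bar r$, it is a minimizer. For $T>0$ we must have $r_h=\bar r$, since otherwise ${\cal F}$ would lie below its infimum.

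\emph{Field equations.} Small, compactly supported variations of $u$ preserve $n>0$. They need not respect the box, because we minimized over all configurations. Linearizing \eqref{constraint} gives
\begin{align}
\delta M=\int E\Big(\frac{rn}{2}\,u'\cdot\delta u'-\partial_uW\cdot\delta u\Big)dr .
\end{align}
So \eqref{EL} holds, and the solution is smooth for $r>r_h$.

The flux $rEn\,u'$ has a bounded derivative and hence a limit at $r_h$. Since $En=O(r-r_h)$, a nonzero limit would make $u$ unbounded. The limit is therefore zero, which is \eqref{uprime}.

\emph{The horizon.} Let $T>0$ and fix $t>r_h$. Replace $n$ by $n-E(t)n(t)/E$, and take the last zero of this function as the new horizon. The new radius is at least $t$, and $M$ rises by $E(t)n(t)$. Minimality gives
\begin{align}\label{outward}
E(t)n(t)\ge2\pi T(t^2-r_h^2).
\end{align}
By \eqref{uprime}, $u'$ is then bounded. So $E(r_h)>0$, and \eqref{outward} gives $EW\ge4\pi Tr_h$ at the horizon.

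Conversely, extend $u$ as a constant down to $r_h-\epsilon$. This is a configuration, because $W>0$ at the horizon. It changes ${\cal F}$ by $2\epsilon(4\pi Tr_h-EW|_{r_h})+O(\epsilon^2)$, which gives the opposite inequality. The Hawking temperature is therefore $T$.

Equation \eqref{uprime} expresses $u'$ as a ratio of averages over $[r_h,r]$ with a positive denominator. Averaging preserves the class $C^k$, so by induction $u$ is smooth up to the horizon.

At $T=0$, the monotonicity derived from \eqref{seq}--\eqref{xieq} shows that $W$ has a limit at the horizon. It is non-negative because $n>0$. If it were positive, \eqref{uprime} would again bound $u'$, and the inward extension would lower $M$. Hence $W\to0$, and the Hawking temperature vanishes. This completes the proof of (i).

\emph{Order of the transition.} Below, $C$ and $c$ denote positive constants independent of small $\phi_*$. By \eqref{scaled}, $Q/r_h$ increases with $r_h$ at fixed $u(w)$. So there is a radius $r_0>r_e$ such that $Q$ is non-negative exactly for $r_h\ge r_0$. It is finite by (ii) and does not depend on $\phi_*$. Let $T_0\le T_c$ be the temperature of the isotropic brane of radius $r_0$.

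Suppose that $(r_h,u)$ is a nonzero minimizer at $T_0$. Put
\begin{align}
\delta=r_0-r_h,\qquad J=\int\frac{\phi^2}{r^2}dr,\qquad D=\int\kappa\,dr .
\end{align}
We know that $r_h\le r_{\max}$. Also $4\pi T_0r_h\le G'(r_h)=W(r_h,0)+O(\phi_*^2)$, so $\delta\le C\phi_*^2$. It follows that $W\ge cr^2$.

By \eqref{shape}, $|\partial_uW|\le C\phi$. Equation \eqref{uprime} and Chebyshev's inequality give $|u'|\le C\phi_*/r^3$, so $E\ge\frac12$. Using \eqref{uprime} again, $|u'|$ is at most $C/r^2$ times the average of $\phi(t)/t$ over $[r_h,r]$. Hardy's inequality then gives $D\le CJ$.

Inserting $e^{-D}\le E\le1$ in \eqref{dM}, we obtain
\begin{align}
M-M_0\ge{}&\frac{e^{-D}}4Q-\frac{a\rho^2}{8}DJ\nonumber\\
&+\frac{a\rho^2}{16\phi_*^2}\int\frac{\phi^4}{r^2}dr .
\end{align}
The last integral is at least $r_hJ^2$. For $\delta\le0$ we have $Q\ge0$. For $\delta>0$, the function \eqref{scaled} is at least $1-C\delta$ times its value at $r_0$, so $Q\ge-C\delta J$.

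The isotropic free energy at $T_0$ has derivative $2r_h[W(r_h,0)/r_h-4\pi T_0]$ with respect to $r_h$, and $W(r,0)/r$ has slope at least $3$. It therefore exceeds its minimum ${\cal F}_0$ by at least $c\delta^2$. Altogether,
\begin{align}
{\cal F}-{\cal F}_0\ge c\,\delta^2-C|\delta|J+\Big(\frac{c}{\phi_*^2}-C\Big)J^2 .
\end{align}
For small $\phi_*$ this is positive, contradicting minimality. So the only minimizer at $T_0$ is isotropic, and $T_c=T_0$.

As $T\uparrow T_c$, the minimizers form a minimizing sequence at $T_c$, and by \eqref{outward} and \eqref{uprime} they are uniformly Lipschitz. The compactness argument above then gives $r_h\to r_0$ and $u\to0$ uniformly. The entropy and the condensate are thus continuous at $T_c$, which proves (iii).

\end{document}
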